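\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title[Energy-conserving bulk--surface splitting]{Energy-conserving bulk--surface splitting of arbitrary order for wave problems with dynamic boundary conditions}
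\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct splitting schemes of every even order~$2n$ for semi-linear wave equations with kinetic boundary conditions and for wave equations coupled across an interface. A time step consists of $n$ solves of each subproblem, without iteration and without overlap. No CFL condition is needed. For linear homogeneous problems, the schemes are time-reversible and exactly conserve an energy that controls the physical one, for all step sizes and all shape-regular meshes. Convergence of order~$2n$ is proven with mesh-independent constants. The construction attaches $n$ auxiliary oscillators to the system. Their masses are positive and cancel the splitting error up to the prescribed order. The same results hold if the bulk--surface decoupling is replaced by any spectrally equivalent preconditioner.
\end{abstract}

\maketitle

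{\tiny {\bf Key words.} kinetic boundary conditions, bulk--surface splitting, wave equation, energy conservation, unconditional stability}\\
\indent
{\tiny {\bf AMS subject classifications.} {\bf 65M12}, {\bf 65M55}, {\bf 65M60}, {\bf 65P10}.}

\section{Introduction}

A boundary with mass and stiffness of its own is described by \emph{kinetic boundary conditions}, a hyperbolic type of dynamic boundary conditions~\cite{Gol06}. A wave equation in the bulk is then coupled to a second wave equation on the surface. Methods that treat this system as a whole are analyzed in~\cite{HK21,HL21,CDL26}. Bulk--surface splitting schemes instead solve the two equations separately, a fixed number of times per step. This permits separate solvers and keeps the work for a boundary nonlinearity on the boundary. The central question is how much stability and accuracy must be given up in return.

For parabolic problems, first-order splittings were analyzed in~\cite{AKZ23,CFK23}. Altmann and Zimmer~\cite{AZ24} reached second order by inserting delay terms into the coupling condition. Their proof needs the weak CFL condition $\tau\lesssim h$ between step size and mesh width. Their experiments also show an $h$-dependent error when BDF-2 is replaced by the midpoint rule, which has no numerical damping. Less is known for waves. For kinetic boundary conditions, Altmann~\cite{Alt21} proposed schemes that are of first order in experiments and posed the construction of second-order schemes as an open problem.\footnote{We recall, but could not confirm, a later preprint by Altmann and Morandin that obtains second order under a weak CFL condition.} The situation is similar for two bulk problems with a common interface. The unconditionally stable Robin--Robin scheme of~\cite{BDFG23} is at most of first order, and its second-order correction~\cite{BDFGL24} is analyzed for parabolic problems. The non-iterative methods for the wave equation in~\cite{BH25,GM24} use overlapping subdomains, and the overlap determines a CFL condition or a localization error, respectively. The main obstacle is that splitting errors are usually absorbed by dissipation, which a conservative scheme does not have.

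The aim of this paper is to show that one can keep the order, the unconditional stability, and a conservation law at the same time. For every $n\ge1$, we construct a scheme with the following properties; see Theorem~\ref{th:main}.
\begin{itemize}
\item A step consists of $n$ bulk solves and $n$ surface solves.
\item For linear homogeneous problems, the scheme is time-reversible and conserves a modified energy exactly. It is stable in the physical energy for every step size and every mesh, uniformly for all times.
\item For semi-linear problems, it converges with order $2n$. No relation between $\tau$ and $h$ is needed, and the temporal error involves only time derivatives of the solution.
\end{itemize}
The same holds for the non-overlapping coupling of two wave equations across an interface. We are not aware of an earlier scheme with these properties for either problem, even for $n=1$. Both results follow from an algebraic theorem in which the decoupled solves enter only as a preconditioner with bounded condition number. As a by-product, we obtain conservative mass lumping without loss of order for finite elements of any degree.

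Several ingredients have a history. Incomplete iteration in implicit time stepping goes back to~\cite{DDE79,Ewi80}. Letting an auxiliary variable oscillate around the solution of an implicit equation is the idea behind extended Lagrangian molecular dynamics~\cite{CP85,Nik08}. The interlacing structure behind our positivity argument is that of hyperbolic operator pencils~\cite{Mar88}, and the final time discretization is a modified-equation leapfrog method~\cite{GJ08}. The new step is the choice of oscillator masses in~\eqref{eq:masses}. It makes the energy positive while the preconditioner drops out of the slow dynamics to any prescribed order.

In Section~\ref{sect:model}, we state the model problems and discretize them in space. Section~\ref{sect:splitting} introduces the subproblems, the oscillators, and the schemes. Conservation, stability, and convergence are proven in Section~\ref{sect:analysis}. Section~\ref{sect:examples} works out the second-order scheme and other preconditioners, and Section~\ref{sect:conclusion} concludes.

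\section{Abstract Formulation and Spatial Discretization}\label{sect:model}

Let $\Omega\subseteq\R^d$, $d\in\{2,3\}$, be a bounded polyhedral Lipschitz domain with boundary~$\Gamma$. The first model problem is the wave equation with kinetic boundary conditions,
\begin{subequations}\label{eq:kinetic}
\begin{align}
\varrho\,\ddot u-\nabla\cdot(\alpha\nabla u)&=f_\Omega(t,u)\qquad\text{in }\Omega,\\
\mu\,\ddot u-\nabla_\Gamma\cdot(\beta\nabla_\Gamma u)+\alpha\,\partial_\nu u&=f_\Gamma(t,u)\qquad\text{on }\Gamma,
\end{align}
\end{subequations}
where $\Gamma$ is assumed to be connected. The second is the transmission problem
\begin{equation}\label{eq:transmission}
\varrho\,\ddot u-\nabla\cdot(\alpha\nabla u)=f_\Omega(t,u)\quad\text{in }\Omega,\qquad \alpha\,\partial_\nu u=0\quad\text{on }\Gamma.
\end{equation}
Here, $\Omega$ is divided into a connected polyhedral Lipschitz domain $\Omega_1$ and the remainder $\Omega_2=\Omega\setminus\overline{\Omega}_1$, and the two parts are to be solved separately. The coefficients $\varrho,\alpha,\mu,\beta$ are bounded, measurable, and uniformly positive.

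\subsection{Weak formulation}
Both problems take the form
\begin{equation}\label{eq:weak}
(\ddot u,v)_H+a(u,v)=(f(t,u),v)_H\qquad\text{for all }v\in V.
\end{equation}
For~\eqref{eq:kinetic}, we set $V=\{v\in H^1(\Omega): v|_\Gamma\in H^1(\Gamma)\}$, embedded in $H=L^2(\Omega)\times L^2(\Gamma)$, and
\[
(u,v)_H=\int_\Omega\varrho\,uv+\int_\Gamma\mu\,uv,\qquad
a(u,v)=\int_\Omega\alpha\nabla u\cdot\nabla v+\int_\Gamma\beta\nabla_\Gamma u\cdot\nabla_\Gamma v,
\]
with $f=(f_\Omega/\varrho,f_\Gamma/\mu)$. For~\eqref{eq:transmission}, we take $V=H^1(\Omega)$, $H=L^2(\Omega)$, and omit the surface terms. In both cases, $\|v\|_V^2\coloneqq\|v\|_H^2+a(v,v)$. We assume that $f(t,\cdot)\colon V\to H$ is Lipschitz continuous on bounded sets, uniformly in~$t$. This admits cubic nonlinearities in the bulk and arbitrary polynomials on the surface.

\subsection{Spatial discretization}
Let $V_h\subseteq V$ consist of continuous piecewise polynomials of degree $r$ on a shape-regular simplicial mesh, which resolves $\Omega_1$ in the case of~\eqref{eq:transmission}. The mesh need not be quasi-uniform. Identifying $V_h$ with $\R^N$, we obtain
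\begin{equation}\label{eq:ode}
M\ddot u+Ku=F(t,u)
\end{equation}
with symmetric matrices $M>0$ and $K\ge0$ and with $v^TF(t,u)=(f(t,u),v)_H$. For a positive semi-definite matrix $X$, we write $\|v\|_X^2=v^TXv$. Finally, $\Pi\colon V\to V_h$ denotes the orthogonal projection in~$V$.

\section{Bulk--surface Splitting Schemes}\label{sect:splitting}

We use equidistant times $t_k=k\tau$ and a second time scale $\sigma=\tau/\gamma$. The ratio $\gamma$ is fixed in~\eqref{eq:gamma} and depends neither on $\tau$ nor on the mesh. An implicit method for~\eqref{eq:ode} would solve coupled systems with a matrix such as
\[
A\coloneqq M+\sigma^2K.
\]
Our schemes never do so. They only multiply by $M$, by $K$, and by the inverse of a matrix $P$ with the following property.

\begin{assumption}[Spectral equivalence]\label{ass:P}
The matrix $P$ is symmetric and satisfies $A\le P\le\kappa A$ with a known constant $\kappa\ge1$.
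\end{assumption}

We do not assume that $\kappa$ is close to one.

\subsection{Bulk and surface subproblems}
Let $S=\Gamma$ for~\eqref{eq:kinetic} and $S=\Omega_1$ for~\eqref{eq:transmission}. Let $V_1$ be the space of restrictions of $V_h$ to $S$, and let $M_1,K_1$ be the matrices of the integrals over~$S$. Further, let $J$ be the embedding of $V_0\coloneqq\{v\in V_h: v|_S=0\}$ into $V_h$. The two subproblems have the matrices
\[
A_0\coloneqq J^TAJ,\qquad A_1\coloneqq M_1+\sigma^2K_1.
\]
The first is a Dirichlet problem in $\Omega$ or $\Omega_2$. The second is a pure surface problem or a Neumann problem in $\Omega_1$. They are combined by standard domain decomposition arguments, cf.~\cite{TW05}, which we include for completeness.

\begin{lemma}\label{lem:extension}
There is a linear map $E\colon V_1\to V_h$ with $(Ev)|_S=v$ and
\begin{equation}\label{eq:extension}
\|Ev\|_A^2\le C_E\|v\|_{A_1}^2\qquad\text{for all }v\in V_1\text{ and all }\sigma>0.
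\end{equation}
The constant $C_E$ depends only on $\Omega$, $S$, $r$, the shape regularity, and the bounds on the coefficients.
\end{lemma}
\begin{proof}
There is an extension $\tilde E$ that is bounded from $L^2(S)$ to $L^2(\Omega)$ and from $H^1(S)$ to $H^1(\Omega)$. It is glued together from Lipschitz charts by a partition of unity. In each chart, one continues constantly along the graph direction if $S=\Gamma$ and reflects if $S=\Omega_1$.

Let $I_h$ be an interpolation operator of Scott--Zhang type~\cite{SZ90}. For nodes in $\overline S$, it averages over a face or an element contained in $\overline S$. For all other nodes, it averages over an element. For $v\in V_1$, we then have $(I_h\tilde Ev)|_S=v$ and
\[
\|\nabla I_h\tilde Ev\|_{L^2(\Omega)}\le C\|\nabla\tilde Ev\|_{L^2(\Omega)},\qquad
\|I_h\tilde Ev\|_{L^2(\Omega)}\le C\big(\|\tilde Ev\|_{L^2(\Omega)}+\|v\|_{L^2(S)}\big).
\]
The second bound follows by scaling, since each nodal value is an $L^2$-bounded functional on its face or element. Set $Ev\coloneqq v_S+I_h\tilde E(v-v_S)$, where $v_S$ is the mean of $v$ over $S$. Then $\|Ev\|_M\le C\|v\|_{M_1}$, and Poincar\'e's inequality on the connected set $S$ gives $\|Ev\|_K\le C\|v\|_{K_1}$.
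\end{proof}

\begin{proposition}\label{prop:sweep}
Assumption~\ref{ass:P} holds with $\kappa=(1+C_E)(3+2C_E)$ for
\begin{equation}\label{eq:sweep}
P^{-1}\coloneqq\tfrac1{1+C_E}\,\big(JA_0^{-1}J^T+EA_1^{-1}E^T\big).
\end{equation}
\end{proposition}
\begin{proof}
Each $v\in V_h$ is uniquely of the form $v=Jv_0+Ev_1$, where $v_1=v|_S$. Hence, $[J\ E]$ is invertible and $\|v\|_P^2=(1+C_E)(\|Jv_0\|_A^2+\|v_1\|_{A_1}^2)$. By~\eqref{eq:extension} and the Cauchy--Schwarz inequality, $\|v\|_A\le\|v\|_P$. Conversely, $\|v_1\|_{A_1}\le\|v\|_A$ and $\|Jv_0\|_A\le(1+\sqrt{C_E})\|v\|_A$.
\end{proof}

An application of~\eqref{eq:sweep} consists of one solve of each subproblem, and the two solves are independent of each other.

\begin{remark}
At the price of a second Dirichlet solve, $E$ may be replaced by the discrete harmonic extension $(I-JA_0^{-1}J^TA)E$, which does not depend on $E$. The decomposition is then $A$-orthogonal. With the prefactor $1/C_E$ in~\eqref{eq:sweep}, one obtains $\kappa=C_E$.
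\end{remark}

\subsection{Inclusion of auxiliary oscillators}
Since $P^{-1}$ approximates $A^{-1}$ only up to a fixed relative error, the matrix $P$ has to cancel from the slow dynamics. We achieve this by attaching oscillators $z_1,\dots,z_n\in\R^N$ to $u$. For $i=1,\dots,n$, define
\[
\eta_i\coloneqq3i,\qquad \zeta_i(y)\coloneqq\frac{\eta_i}{\eta_i-y},\qquad
\varphi(y)\coloneqq\frac1n\sum_{i=1}^n\zeta_i(y),\qquad
d_i\coloneqq-\prod_{j\ne i}\frac{\eta_i}{\eta_i-\eta_j}.
\]
Comparing the residues and the values at infinity shows that
\begin{equation}\label{eq:partial}
1+\sum_{i=1}^nd_i\,\zeta_i(y)=\prod_{i=1}^n\frac{y}{y-\eta_i}.
\end{equation}
With $\varepsilon\coloneqq(2n\max_i|d_i|)^{-1}$, we introduce the masses
\begin{equation}\label{eq:masses}
R_0\coloneqq\frac\varepsilon\kappa\,P,\qquad
R_i\coloneqq\frac1n\Big(A-\frac{\sigma^2}{\eta_i}K\Big)+d_iR_0,\qquad i=1,\dots,n.
\end{equation}
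For $\bu=(u,z_1,\dots,z_n)$, we set
\begin{equation}\label{eq:L}
L\bu\coloneqq\Big(R_0^{-1}\Big[\sigma^2Ku+\sum_{i=1}^n\eta_iR_i(u-z_i)\Big],\ \eta_1(z_1-u),\ \dots,\ \eta_n(z_n-u)\Big).
\end{equation}
Thus, $\sigma^2\ddot\bu+L\bu=0$ describes a mass--spring system. The first component of $L\bu$ equals
\begin{equation}\label{eq:oneSolve}
\frac\kappa\varepsilon\,P^{-1}\Big[\sigma^2Ku+\frac1n\sum_{i=1}^n(\eta_iA-\sigma^2K)(u-z_i)\Big]+\sum_{i=1}^n\eta_id_i(u-z_i).
\end{equation}
An evaluation of $L$ therefore needs one application of $P^{-1}$, and $P$ itself is never needed. The next two lemmas show that this system is stable and that it is accurate.

\begin{lemma}\label{lem:positive}
Under Assumption~\ref{ass:P}, we have
\begin{equation}\label{eq:massBounds}
\tfrac\varepsilon\kappa A\le R_0\le\varepsilon A,\qquad \tfrac1{6n}A\le R_i\le\tfrac3{2n}A,\qquad i=1,\dots,n.
\end{equation}
The operator $L$ is self-adjoint in the inner product $\langle\cdot,\cdot\rangle$ that belongs to the norm $\tn{\bu}^2\coloneqq\|u\|_{R_0}^2+\sum_{i=1}^n\|z_i\|_{R_i}^2$, and
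\begin{equation}\label{eq:form}
\langle L\bu,\bu\rangle=\sigma^2\|u\|_K^2+\sum_{i=1}^n\eta_i\|u-z_i\|_{R_i}^2.
\end{equation}
Its spectrum lies in $[0,\Lambda]$, where $\Lambda\coloneqq6\kappa$ for $n=1$ and $\Lambda\coloneqq(1+9n)\kappa/\varepsilon$ for $n\ge2$.
\end{lemma}
\begin{proof}
The bounds on $R_0$ are Assumption~\ref{ass:P}. They imply $|d_i|R_0\le\frac1{2n}A$. Since $\sigma^2K\le A$ and $\eta_i\ge3$, we also have $\frac23A\le A-\sigma^2K/\eta_i\le A$. This proves~\eqref{eq:massBounds}. For $\bu'=(u',z_1',\dots,z_n')$, definition~\eqref{eq:L} gives the symmetric expression
\[
\langle L\bu,\bu'\rangle=\sigma^2u^TKu'+\sum_{i=1}^n\eta_i(u-z_i)^TR_i(u'-z_i').
\]
Consequently,
\[
\langle L\bu,\bu\rangle\le(1+3\eta_n)\|u\|_A^2+2\eta_n\sum_{i=1}^n\|z_i\|_{R_i}^2\le(1+9n)\tfrac\kappa\varepsilon\,\tn{\bu}^2.
\]
For $n=1$, we have $d_1=-1$, $R_0=P/(2\kappa)$, and $3R_1=3A-\sigma^2K-3P/(2\kappa)$. Young's inequality gives $\|u-z_1\|_{R_1}^2\le\frac{2\kappa}{2\kappa-1}\|u\|_{R_1}^2+2\kappa\|z_1\|_{R_1}^2$. The sharper bound now follows from
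\[
\sigma^2K+\tfrac{2\kappa}{2\kappa-1}\,3R_1\le\tfrac1{2\kappa-1}(6\kappa A-3P)\le3P=6\kappa R_0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:identity}
Let $u\in\R^N$ and $\bu(y)\coloneqq(u,\zeta_1(y)u,\dots,\zeta_n(y)u)$. Then
\begin{equation}\label{eq:identity}
(L-y)\,\bu(y)=\Big(\varphi(y)\,R_0^{-1}(\sigma^2K-yA)\,u-\frac{y^{n+1}}{\prod_{i=1}^n(y-\eta_i)}\,u,\ 0,\ \dots,\ 0\Big).
\end{equation}
\end{lemma}
\begin{proof}
We use $\eta_i(\zeta_i-1)=y\zeta_i$. It shows that the last $n$ components vanish and that $R_0$ times the first component equals
\[
\sigma^2Ku-y\Big(R_0+\sum_{i=1}^n\zeta_iR_i\Big)u
=\sigma^2Ku-y\varphi Au+(\varphi-1)\sigma^2Ku-y\Big(1+\sum_{i=1}^nd_i\zeta_i\Big)R_0u.
\]
The claim follows from~\eqref{eq:partial}.
\end{proof}

Suppose that $Ku=\omega^2Mu$. Then $(\sigma^2K-yA)u=0$ for $y=\sigma^2\omega^2/(1+\sigma^2\omega^2)$. By~\eqref{eq:identity}, $\bu(y)$ is an eigenvector of $L$ up to a residual of order $(\sigma\omega)^{2n+2}$, whatever $P$ is.

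\subsection{A splitting scheme of order $2n$}
For a sequence $x^k$, we write
\[
\Delta x^k=x^k-x^{k-1},\qquad \bar x^k=\tfrac12(x^k+x^{k-1}),\qquad \delta^2x^k=x^{k+1}-2x^k+x^{k-1}.
\]
The ratio $\gamma=\tau/\sigma$ is chosen as
\begin{equation}\label{eq:gamma}
\gamma^2\coloneqq\frac1{2\kappa}\quad\text{for }n=1,\qquad \gamma^2\coloneqq\frac1{n\Lambda^n}\quad\text{for }n\ge2.
\end{equation}
Let $\psi(y)=\sum_{j=1}^n\psi_jy^j$ be the Taylor polynomial of degree $n$ at $y=0$ of
\[
\Psi(y)\coloneqq2-2\cos\Big(\gamma\sqrt{y/(1-y)}\Big).
\]

\begin{lemma}\label{lem:psi}
It holds that $\psi_1=\gamma^2$ and $\frac12\gamma^2y\le\psi(y)\le3y/\Lambda$ for $0\le y\le\Lambda$.
\end{lemma}
\begin{proof}
Expanding the cosine gives $\psi_j=\sum_{i=1}^j\frac{2(-1)^{i+1}}{(2i)!}\binom{j-1}{i-1}\gamma^{2i}$. For $n=1$, this means $\psi(y)=\gamma^2y=3y/\Lambda$. For $n\ge2$, we have $n\gamma^2\le1$ and therefore
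\[
|\psi_j-\gamma^2|\le\tfrac1{12}\gamma^2\big((1+\gamma^2)^{j-1}-1\big)\le\tfrac12\gamma^2.
\]
Hence, $\frac12\gamma^2y\le\psi(y)\le\frac32\gamma^2n\Lambda^{n-1}y\le3y/\Lambda$.
\end{proof}

The right-hand side and the initial values of the oscillators enter through backward difference formulas. Let $\calP$ be the space of polynomials in $t$ of degree at most $2n+1$. On $\calP$, consider the operators
\[
D\coloneqq-\sigma^2\partial_t^2,\qquad Y\coloneqq D(1+D)^{-1},\qquad\text{which satisfy }Y^{n+1}=0.
\]
Thus, $g(Y)$ is defined for every function $g$ that is analytic at $0$. There are unique weights $c_0,\dots,c_{2n+1}$ with $(g(Y)w)(t)=\sum_jc_jw(t-j\tau)$ for all $w\in\calP$. Rescaling time shows that they depend only on $g$, $n$, and $\gamma$. We write
\[
[g]\,x^k\coloneqq\sum_{j=0}^{2n+1}c_j\,x^{k-j}
\]
and call $(u^k,[\zeta_1]u^k,\dots,[\zeta_n]u^k)$ the \emph{lift} of the sequence $u$ at $k$.

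The scheme reads as follows. Let $k_0\coloneqq2n+2$, let starting values $u^0,\dots,u^{k_0}$ be given, and let $\bu^{k_0-1}$ and $\bu^{k_0}$ be their lifts. For $k\ge k_0$, set $\bv_0=\bu^k$ and compute
\begin{subequations}\label{eq:scheme}
\begin{align}
\bv_{j+1}&=L\bv_j-\big(\sigma^2R_0^{-1}\,[y^j(1-y)\varphi]\,F^k,\ 0,\ \dots,\ 0\big),\qquad j=0,\dots,n-1,\label{eq:stages}\\
\bu^{k+1}&=2\bu^k-\bu^{k-1}-\sum_{j=1}^n\psi_j\bv_j.\label{eq:update}
\end{align}
\end{subequations}
Here, $F^k=F(t_k,u^k)$, and the first component $u^k$ of $\bu^k$ approximates $u(t_k)$. The right-hand side in~\eqref{eq:stages} can be added to the bracket in~\eqref{eq:oneSolve}. Hence, a step costs exactly $n$ applications of $P^{-1}$.

\section{Convergence Analysis}\label{sect:analysis}

Throughout this section, Assumption~\ref{ass:P} is in force, and $\lesssim$ hides constants that depend only on $n$ and $\kappa$. By~\eqref{eq:massBounds}, the norm $\tn{\cdot}$ is equivalent to the $A$-norm of the components. Eliminating the stages turns~\eqref{eq:scheme} into
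\begin{equation}\label{eq:leapfrog}
\delta^2\bu^k+\psi(L)\bu^k=\bb^k(F).
\end{equation}
The right-hand side is linear in the sequence $F$. Since $L\le\Lambda$ and $R_0^{-1}\le\frac\kappa\varepsilon A^{-1}$, it satisfies
\begin{equation}\label{eq:b}
\tn{\bb^k(F)}\lesssim\tau^2\sum_{j=0}^{2n+1}\|F^{k-j}\|_{A^{-1}}.
\end{equation}
For $F=0$, equation~\eqref{eq:leapfrog} is the leapfrog method for a linear Hamiltonian system. In particular, it is time-reversible and symplectic.

\subsection{Energy conservation and stability}
Up to a factor of two, the discrete physical energy and the modified energy are
\begin{align*}
E^k(u)&\coloneqq\|\tfrac1\tau\Delta u^k\|_M^2+\tfrac12\|u^k\|_K^2+\tfrac12\|u^{k-1}\|_K^2,\\
\calE^k(\bu)&\coloneqq\tau^{-2}\Big(\big\langle\big(1-\tfrac14\psi(L)\big)\Delta\bu^k,\Delta\bu^k\big\rangle+\big\langle\psi(L)\bar\bu^k,\bar\bu^k\big\rangle\Big).
\end{align*}
Lemmas~\ref{lem:positive} and~\ref{lem:psi} give $0\le\psi(L)\le3$ and
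\begin{equation}\label{eq:equiv}
\tfrac14\tn{\Delta\bu^k}^2+\tfrac12\gamma^2\langle L\bar\bu^k,\bar\bu^k\rangle
\le\tau^2\calE^k(\bu)
\le\tn{\Delta\bu^k}^2+\tfrac3\Lambda\langle L\bar\bu^k,\bar\bu^k\rangle.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $u$ be the first component of a sequence $\bu$. Then $E^k(u)\lesssim\calE^k(\bu)$. If $\bu^{k-1}$ and $\bu^k$ are lifts of $u$, then also
\[
\calE^k(\bu)\lesssim\max_{k-2n-1\le j\le k}E^j(u).
\]
\end{lemma}
\begin{proof}
We have
\[
\tau^2E^k(u)=\|\Delta u^k\|_M^2+\tfrac14\tau^2\|\Delta u^k\|_K^2+\tau^2\|\bar u^k\|_K^2\le\|\Delta u^k\|_A^2+\gamma^2\sigma^2\|\bar u^k\|_K^2.
\]
The first claim thus follows from~\eqref{eq:form} and~\eqref{eq:equiv}. For the second, note that $\|\Delta u^j\|_A^2\lesssim\tau^2E^j(u)$. The weights of $[\zeta_i]$ sum to $\zeta_i(0)=1$. Hence, $z_i^k-u^k$, $z_i^{k-1}-u^{k-1}$, and $\Delta z_i^k$ are fixed linear combinations of the $\Delta u^j$ with $k-2n-1\le j\le k$. It remains to insert this into~\eqref{eq:form} and~\eqref{eq:equiv}.
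\end{proof}

\begin{theorem}[Conservation and unconditional stability]\label{th:stability}
Let $\tau>0$ be arbitrary, and let $\bu$ solve~\eqref{eq:scheme} for some sequence $F^k$. If $F=0$, then $\calE^k(\bu)$ does not depend on $k\ge k_0$. In general, for all $k\ge k_0$,
\[
E^k(u)^{1/2}\lesssim\max_{1\le j\le k_0}E^j(u)^{1/2}+\tau\sum_{j=1}^{k-1}\|F^j\|_{A^{-1}}.
\]
\end{theorem}
\begin{proof}
Consider~\eqref{eq:leapfrog} with an arbitrary right-hand side $\bb^k$. We test with $\bu^{k+1}-\bu^{k-1}=\Delta\bu^{k+1}+\Delta\bu^k$ and use the self-adjointness of $\psi(L)$. Since $\tau^2\calE^k(\bu)=\tn{\Delta\bu^k}^2+\langle\psi(L)\bu^k,\bu^{k-1}\rangle$, this gives
\begin{equation}\label{eq:balance}
\calE^{k+1}(\bu)-\calE^k(\bu)=\tau^{-2}\langle\bb^k,\bu^{k+1}-\bu^{k-1}\rangle,
\end{equation}
which proves conservation. By~\eqref{eq:equiv}, $\tn{\Delta\bu^k}\le2\tau\,\calE^k(\bu)^{1/2}$, and therefore
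\begin{equation}\label{eq:step}
\calE^{k+1}(\bu)^{1/2}\le\calE^k(\bu)^{1/2}+\tfrac2\tau\,\tn{\bb^k}.
\end{equation}
Summation, \eqref{eq:b}, and Lemma~\ref{lem:compare} complete the proof.
\end{proof}

The next result shows that, for smooth data, the energy does not drift into the oscillators.

\begin{proposition}[Physical energy]\label{prop:physical}
Let $F=0$. The quantities $\calE_j\coloneqq\calE^k(\tau^{-j}\Delta^j\bu)$ do not depend on $k\ge k_0+j$, and
\[
|E^k(u)-\calE_0|\lesssim\tau^2\big(\calE_1+\sqrt{\calE_0\calE_2}\big)\qquad\text{for all }k>k_0.
\]
\end{proposition}
\begin{proof}
Differences of solutions of~\eqref{eq:leapfrog} are solutions, so~\eqref{eq:balance} gives the first claim. Setting $y=0$ in~\eqref{eq:partial} shows $\sum_id_i=-1$. Hence, $R_0+\sum_iR_i=M+c\,\sigma^2K$ with $0<c<1$. Moreover, $\|u-z_i\|_A\lesssim\tn{L\bu}$ by~\eqref{eq:L}, and $\sigma^2\|u\|_K^2\le\langle L\bu,\bu\rangle$ by~\eqref{eq:form}. Together with $\psi(y)=\gamma^2y+O(y^2)$, this yields
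\begin{gather*}
\big|\tn{\Delta\bu^k}^2-\|\Delta u^k\|_M^2\big|+\langle\psi(L)\Delta\bu^k,\Delta\bu^k\rangle+\tau^2\|\Delta u^k\|_K^2\lesssim\tn{L\Delta\bu^k}\,\tn{\Delta\bu^k},\\
\big|\langle\psi(L)\bar\bu^k,\bar\bu^k\rangle-\tau^2\|\bar u^k\|_K^2\big|\lesssim\tn{L\bar\bu^k}^2.
\end{gather*}
The left-hand sides add up to a bound for $\tau^2|E^k(u)-\calE_0|$. By Lemma~\ref{lem:psi}, \eqref{eq:leapfrog}, and~\eqref{eq:equiv}, we have $\tn{L\bu^j}\lesssim\tn{\delta^2\bu^j}\lesssim\tau^2\calE_1^{1/2}$ for $j\ge k_0$. In the same way, $\tn{L\Delta\bu^k}\lesssim\tau^3\calE_2^{1/2}$. Finally, $\tn{\Delta\bu^k}\lesssim\tau\calE_0^{1/2}$.
\end{proof}

\subsection{Consistency}
The scheme is exact for solutions that are polynomials in time of degree at most $2n+1$. This gives a defect estimate which involves neither $M^{-1}K$ nor any commutator with $P$.

\begin{lemma}\label{lem:defect}
Let $w\in W^{2n+2,1}(0,T;\R^N)$ and $F_w\coloneqq M\ddot w+Kw$, and let $\bw^k$ be the lift of the sequence $w(t_k)$. For $k\ge k_0$ with $t_{k+1}\le T$, the defect $\bd^k\coloneqq\delta^2\bw^k+\psi(L)\bw^k-\bb^k(F_w)$ satisfies
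\[
\tn{\bd^k}\lesssim\tau^{2n+1}\int_{t_{k-k_0}}^{t_{k+1}}\|w^{(2n+2)}(s)\|_A\,\mathrm ds.
\]
\end{lemma}
\begin{proof}
First, let the components of $w$ belong to $\calP$. Then so do those of $F_w$, and all difference formulas are exact. In particular, $\bw^k=\bw(t_k)$ with $\bw\coloneqq(w,\zeta_1(Y)w,\dots,\zeta_n(Y)w)$. From $\sigma^2F_w=(\sigma^2K-DM)w$ and $(1-Y)D=Y$, we get
\[
(\sigma^2K-YA)\,w=\sigma^2(1-Y)F_w.
\]
Equation~\eqref{eq:identity} is an identity between power series in $y$ with matrix coefficients. The operator $Y$ is nilpotent and commutes with these matrices, so we may substitute it for $y$. Since $Y^{n+1}=0$, the result is
\[
L\bw=Y\bw+\big(\sigma^2R_0^{-1}(1-Y)\varphi(Y)F_w,\ 0,\ \dots,\ 0\big).
\]
Applying $Y^j$ and comparing with~\eqref{eq:stages}, we see by induction that the stages started from $\bv_0=\bw(t_k)$ are $\bv_j=(Y^j\bw)(t_k)$. On the other hand, Taylor's formula and $D=Y(1-Y)^{-1}$ give
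\[
\delta^2=2\cosh(\tau\partial_t)-2=2\cos(\gamma\sqrt D)-2=-\Psi(Y)=-\psi(Y)\qquad\text{on }\calP.
\]
Thus, $\bw$ satisfies~\eqref{eq:update} and $\bd^k=0$.

For general $w$, the defect is therefore unchanged if we replace $w$ by the remainder $\rho$ of its Taylor expansion of degree $2n+1$ at $t_k$. Since $M\le A$ and $\sigma^2K\le A$, we have $\sigma^2\|F_\rho\|_{A^{-1}}\le\sigma^2\|\ddot\rho\|_A+\|\rho\|_A$. With~\eqref{eq:b} and the boundedness of $\psi(L)$, we obtain
\[
\tn{\bd^k}\lesssim\max_{t_{k-k_0}\le t\le t_{k+1}}\big(\|\rho(t)\|_A+\tau^2\|\ddot\rho(t)\|_A\big).
\]
The integral form of the remainder finishes the proof.
\end{proof}

\begin{remark}
Let $\sigma\le1$, and take the starting values from a solution $w$ of~\eqref{eq:ode} with $F=0$ whose derivatives up to order $2n+2$ are bounded in $V$. Then $\calE_0,\calE_1,\calE_2$ in Proposition~\ref{prop:physical} are bounded independently of $\tau$ and $h$. Indeed, the corresponding quantities for the lift $\bw$ are bounded by Lemma~\ref{lem:compare}. Moreover, \eqref{eq:step} and Lemma~\ref{lem:defect} give $\calE^k(\bu-\bw)^{1/2}=O(\tau^{2n+1})$ for $k\le k_0+2$, and each difference quotient costs at most a factor $2/\tau$. The physical energy is thus conserved up to $O(\tau^2)$ for all times.
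\end{remark}

\subsection{Convergence of the splitting scheme}
Let $u$ be a solution of~\eqref{eq:weak}. We compare $u^k$ with $\Pi u(t_k)$ and set $e^k\coloneqq u^k-\Pi u(t_k)$. The errors of the starting values, in time, and in space are measured by
\begin{gather*}
\epsilon_0\coloneqq\|e^0\|_H+\max_{1\le j\le k_0}E^j(e)^{1/2},\qquad
\epsilon_\tau\coloneqq\tau^{2n}\,\|u^{(2n+2)}\|_{L^1(0,T;V)},\\
\epsilon_h\coloneqq\sup_{0\le t\le T}\Big(\|u-\Pi u\|_H+\|\ddot u-\Pi\ddot u\|_H+\|f(t,u)-f(t,\Pi u)\|_H\Big).
\end{gather*}

\begin{theorem}[Convergence of order $2n$]\label{th:convergence}
Let $u\in W^{2n+2,1}(0,T;V)$ and $k_0\tau\le T$. Let $L_f$ be a Lipschitz constant of $f(t,\cdot)$ on the ball in $V$ of radius $1+\max_t\|u(t)\|_V$. There is a constant $C$, depending only on $n$, $\kappa$, $T$, and $L_f$, such that
\[
\|e^k\|_V+\|\tfrac1\tau\Delta e^k\|_H\le C\,(\epsilon_0+\epsilon_\tau+\epsilon_h)\qquad\text{for }0<t_k\le T,
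\]
provided that the right-hand side is at most one.
\end{theorem}
\begin{proof}
Set $w=\Pi u$. For $v\in V_h$, we have $a(w,v)=a(u,v)+(u-w,v)_H$ and hence
\[
v^T\big(F_w-F(t,w)\big)=\big(\ddot w-\ddot u+u-w+f(t,u)-f(t,w),\,v\big)_H.
\]
Since $A\ge M$ and $\|w\|_V\le\|u\|_V$, it follows that
\begin{equation}\label{eq:forcing}
\|F^j-F_w(t_j)\|_{A^{-1}}\le L_f\|e^j\|_V+\epsilon_h\qquad\text{whenever }\|e^j\|_V\le1.
\end{equation}
The difference $\be^k\coloneqq\bu^k-\bw^k$ solves
\[
\delta^2\be^k+\psi(L)\be^k=\bb^k(F-F_w)-\bd^k,
\]
and $\be^{k_0-1}$, $\be^{k_0}$ are lifts of $e$. Define $X_k\coloneqq\|e^0\|_H+\max_{1\le j\le k}E^j(e)^{1/2}$. Summing the increments of $e$ shows that
\[
\|e^j\|_V\le(T+2)X_k\qquad\text{for }0\le j\le k,\ k\ge1.
\]
Let $k\ge k_0$ and $t_{k+1}\le T$, and assume $(T+2)X_k\le1$. We sum~\eqref{eq:step} and use Lemmas~\ref{lem:compare} and~\ref{lem:defect}, \eqref{eq:b}, and~\eqref{eq:forcing}. Since $\|w^{(2n+2)}\|_A\le\max\{1,\sigma\}\|u^{(2n+2)}\|_V$ and $\sigma\le T/\gamma$, we arrive at
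\[
X_{k+1}\le C_1(\epsilon_0+\epsilon_\tau+\epsilon_h)+C_1\tau\sum_{j=1}^kX_j
\]
with $C_1=C_1(n,\kappa,T,L_f)\ge1$. For $k<k_0$, this inequality holds because $X_{k+1}\le\epsilon_0$. The discrete Gronwall lemma gives $X_{k+1}\le C_1\mathrm e^{C_1T}(\epsilon_0+\epsilon_\tau+\epsilon_h)$. With $C\coloneqq(T+3)C_1\mathrm e^{C_1T}$, the smallness assumption implies $(T+2)X_{k+1}\le1$, and the claim follows by induction.
\end{proof}

The constant $\kappa$ in Proposition~\ref{prop:sweep} depends neither on $\sigma$ nor on the mesh size. Combining it with Theorems~\ref{th:stability} and~\ref{th:convergence} gives our main result.

\begin{theorem}[Conservative splitting without a CFL condition]\label{th:main}
Consider problem~\eqref{eq:kinetic} or~\eqref{eq:transmission} on a shape-regular family of meshes. For any $n\ge1$, apply scheme~\eqref{eq:scheme} with $P$ from~\eqref{eq:sweep}.
\begin{enumerate}
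\item[a)] Each step consists of $n$ solves with $A_0$, $n$ solves with $A_1$, and explicit operations.
\item[b)] For $f=0$ and every $\tau>0$, the energy $\calE^k$ is conserved, and
\[
\sup_{k\ge1}E^k(u)\le C\max_{1\le j\le k_0}E^j(u).
\]
\item[c)] Suppose that $u\in W^{2n+2,1}(0,T;V)$, that $\|u-\Pi u\|_V+\|\ddot u-\Pi\ddot u\|_H=O(h^r)$ uniformly in time, and that $\epsilon_0=O(\tau^{2n}+h^r)$. Then there are $\tau_0,h_0>0$ such that
\[
\max_{t_k\le T}\|u(t_k)-u^k\|_V\le C\,(\tau^{2n}+h^r)\qquad\text{for all }\tau\le\tau_0\text{ and all }h\le h_0.
\]
\end{enumerate}
The constants are independent of $\tau$ and $h$.
\end{theorem}

\section{Special Cases and Variants}\label{sect:examples}

\subsection{The second-order scheme}
For $n=1$, we have $\sigma^2=2\kappa\tau^2$. If we use $F^k$ itself in place of the difference formula in~\eqref{eq:stages}, the scheme becomes
\begin{subequations}\label{eq:second}
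\begin{align}
\delta^2z^k&=\tfrac3{2\kappa}(u^k-z^k),\\
\delta^2u^k&=\tfrac3{2\kappa}(u^k-z^k)+P^{-1}\big[\sigma^2(F^k-Ku^k)-(3M+2\sigma^2K)(u^k-z^k)\big].
\end{align}
\end{subequations}
Theorem~\ref{th:stability} still applies. Theorem~\ref{th:convergence} holds with the additional term $\tau^2\|\frac{\mathrm d^2}{\mathrm dt^2}f(t,u(t))\|_{L^1(0,T;H)}$ on the right-hand side, because the difference formula $[(1-y)\varphi]$ acts as the identity on linear polynomials. For $F=0$, eliminating $z$ gives the symmetric $4$-step method
\[
\tfrac13P\,\delta^4u^k+(M+2\kappa\tau^2K)\,\delta^2u^k+\tau^2Ku^k=0,\qquad \delta^4\coloneqq(\delta^2)^2.
\]
In this form, the splitting appears as a fourth difference added to a Newmark scheme.

\subsection{Nonlinearities on the boundary}
Consider~\eqref{eq:kinetic} with $f_\Omega=0$ and $f_\Gamma=-W'(u)$, where $W\in C^1(\R)$ is bounded from below. With $p^k\coloneqq u^k|_\Gamma$, we use in~\eqref{eq:second} the difference quotient of Strauss and V\'azquez~\cite{SV78},
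\[
v^TF^k=-\int_\Gamma\frac{W(p^{k+1})-W(p^{k-1})}{p^{k+1}-p^{k-1}}\,v.
\]
Since $J^TF^k=0$, the bulk solve in~\eqref{eq:sweep} stays linear, and the only nonlinear system is posed on the surface. Testing this system with $p^{k+1}-p^{k-1}$ shows that it is coercive, so it has a solution for every $\tau$ by Brouwer's theorem. Now $\bb^k=(\tau^2R_0^{-1}F^k,0)$, and~\eqref{eq:balance} shows that
\[
\calE^k(\bu)+\int_\Gamma\big(W(p^k)+W(p^{k-1})\big)
\]
is conserved exactly. Hence, this variant obeys a nonlinear energy bound for all step sizes and all times. We do not analyze its error.

\subsection{Other preconditioners}
Theorems~\ref{th:stability} and~\ref{th:convergence} use $P$ only through Assumption~\ref{ass:P}. They therefore apply to any symmetric domain decomposition or multigrid preconditioner for $A$.

If $\kappa$ is large, one may replace $P^{-1}$ by $\lceil\sqrt\kappa\,\rceil$ steps of the Chebyshev iteration, started from zero. This is again a fixed symmetric operator, and its error reduction factor is at most $2\mathrm e^{-2}<\frac13$. After scaling, it satisfies Assumption~\ref{ass:P} with the constant~$2$. All estimates are then independent of $\kappa$, at the cost of $n\lceil\sqrt\kappa\,\rceil$ applications per step.

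The simplest choice of $P$ is a diagonal matrix. Let $h_{\min}$ be the smallest element diameter.

\begin{corollary}[Mass lumping of arbitrary order]
Let $\sigma\le h_{\min}$, and use the Lagrange basis of any degree $r$. Then Theorems~\ref{th:stability} and~\ref{th:convergence} hold for a suitable multiple $P$ of $\diag(M)$, with constants independent of $\tau$ and $h$. The resulting scheme is fully explicit.
\end{corollary}
\begin{proof}
Norm equivalence on the reference element and the inverse inequality give $c\diag(M)\le M\le A\le C\diag(M)$. The constants depend only on $r$, the shape regularity, and the bounds on the coefficients.
\end{proof}

Here, a CFL condition is present, as for every explicit method. The spatial error $\epsilon_h$, however, is that of the Galerkin method with the consistent mass matrix. No special elements or quadrature rules are required. A related correction of mass lumping, based on a truncated Neumann series, is studied in~\cite{GP13}.

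\section{Conclusion}\label{sect:conclusion}

We have shown that wave equations with kinetic boundary conditions, and wave equations coupled across an interface, can be decoupled at any order with a fixed number of subproblem solves per step. The schemes need neither a CFL condition nor numerical dissipation. The key is an enlarged system with positive energy that can be evaluated with one decoupled solve of each subproblem and reproduces the slow dynamics to order~$2n$.

The price consists of $n$ additional vectors per time level, accurate starting values, and an upper bound for $\kappa$. For $n=1$, the parameters are moderate. For $n\ge2$, the choice~\eqref{eq:gamma} is crude and leads to large error constants, which we have not tried to optimize. No numerical experiments are reported. Exact conservation for nonlinear problems is obtained only for the variant with $n=1$ and a boundary potential, and stiff damping terms are not covered.

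\end{document}
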